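\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb,amsmath}

\title[Asymptotic sharpness of bounds for spherical codes]{On the asymptotic sharpness of bounds for spherical codes with inner products in an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\law}{\operatorname{law}}

\begin{document}

\begin{abstract}
We prove a converse to the linear programming bounds for spherical codes of
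moderate size. Let $M/n\to\lambda\in(1,\infty]$ and $M=o(n^{3/2})$. A compactly
supported probability measure is the limiting distribution of the inner products,
multiplied by $\sqrt n$, of $M$ unit vectors in $\R^n$ with no outlying pairs if
and only if its mean is nonnegative and its variance is at least $1-1/\lambda$.
For symmetric measures this remains true for $M=o(n^2)$. We deduce that the largest
code with inner products in $[-a/\sqrt n,b/\sqrt n]$ passes through three phases,
of orders $n$, $n^{3/2}$ and $n^2$, locate the boundaries between them, and find
the constant in the first phase. We also determine the asymptotic minimum energy
of codes with a prescribed bound on the diameter. The results hold in all large
dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The configurations attaining Levenshtein's bound \cite{Lev} are optimal spherical
codes, and Cohn and Kumar \cite{CK} proved that they minimize every absolutely
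monotone energy as well. Such configurations are rare. For most parameters it is not
known whether the linear programming bounds have even the right order of magnitude.

Boyvalenkov, Dragnev, Hardin, Saff and Stoyanova \cite{BDHSS} carried Levenshtein's
bounds, and their own universal energy bounds \cite{BDHSS-CA}, over to codes whose
inner products lie in an interval $[\ell,s]$. In high dimension $n$, the bounds of
fixed degree concern intervals with endpoints of order $n^{-1/2}$. Here we construct
codes that match these bounds in degrees up to four. For fixed $s>0$ the bounds are
exponential in $n$; the exact exponent of the linear program was found recently by
Salmon \cite{Sal}, following \cite{OAI}. That range is not treated here.

We use the notation of \cite{BDHSS}. Thus $\mathcal{C}(\ell,s)$ is the family of finite
sets $C\subset\mathbb{S}^{n-1}$ with $\ell\le\langle x,y\rangle\le s$ for distinct
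$x,y\in C$, and
\begin{align*}
\mathcal{A}(n;[\ell,s])&:=\max\{|C|: C\in\mathcal{C}(\ell,s)\},\\
\mathcal{E}(n,M,\ell;h)&:=\inf\Big\{\sum_{x\ne y\in C}h(\langle x,y\rangle):
C\in\mathcal{C}(\ell,1),\ |C|=M\Big\}.
\end{align*}
For $b>0$ and $a>-b$ we abbreviate
\[ A_n(a,b):=\mathcal{A}\big(n;[-a/\sqrt n,\,b/\sqrt n]\big). \]
Let $P_k^{(n)}$ be the Gegenbauer polynomials, with $P_k^{(n)}(1)=1$. If
$f=\sum_k f_kP_k^{(n)}$ is a polynomial with $f_0>0$, all $f_k\ge0$, and $f\le0$ on
$[\ell,s]$, then (see \cite{DGS})
\begin{equation}\label{LP}
\mathcal{A}(n;[\ell,s])\le f(1)/f_0 .
\end{equation}
In their respective ranges, the bound of degree two from \cite{BDHSS}, Levenshtein's
bound of degree three, and the bound of degree four from \cite{BDHSS} are asymptotic to
\begin{equation}\label{three}
\frac{n}{1-ab},\qquad \frac{b\,n^{3/2}}{1-b^2},\qquad
\frac{(ab-1)\,n^2}{(a+b)^2-a^2b^2-3}.
\end{equation}

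The known constructions that meet bounds of this kind come from strongly regular
graphs \cite{DGS}, equiangular tight frames \cite{GS,FMT} and Kerdock sets \cite{CCKS};
Bukh and Cox \cite{BC} treat codes with slightly more than $n$ points. In these
families the ratio $\ell/s$ and the size are tied to the underlying field or design.
Random codes are of no help, since their extreme inner products are too large by a
factor of order $\sqrt{\log n}$. We know of no published construction for general $a$ and $b$.

Our main result, Theorem \ref{main}, shows that below $n^{3/2}$ points there is no
arithmetic obstruction at all. To a code $C\subset\mathbb{S}^{n-1}$ with $M$ points attach
the probability measure
\[ \nu_C:=\frac1{M(M-1)}\sum_{x\ne y\in C}\delta_{\sqrt n\langle x,y\rangle}. \]
If $M/n\to\lambda>1$, then two elementary inequalities force a limit $\nu$ of these measures
to have mean at least $0$ and variance at least $1-1/\lambda$. For measures of mean zero
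they are Delsarte's inequalities of degrees one and two. We prove that, when
$M=o(n^{3/2})$, \emph{every} compactly supported $\nu$ with these two properties occurs, and
that \emph{all} the rescaled inner products can be kept within $o(1)$ of the convex hull
of its support. The range of $M$ is best possible. For symmetric $\nu$ it extends to $M=o(n^2)$.

As a consequence (Theorem \ref{card}), for $a\ge b$,
\[
A_n(a,b)\ \begin{cases}
\ \sim n/(1-ab), & ab<1,\\
\ \asymp n^{3/2}, & b<1<ab,\\
\ \asymp n^2, & b>1 \text{ and } (a+b)^2>a^2b^2+3 .
\end{cases}
\]
So the first bound in \eqref{three} is asymptotically exact, and the least of the three has
the right order. We also treat $a<b$, where the linear term of the polynomial of degree two in
\cite{BDHSS} has the wrong sign and the constant changes. In Theorem \ref{energy} we
find the asymptotics of $\mathcal{E}(n,M,\ell;h)$ for potentials varying on the scale
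$n^{-1/2}$. In particular, a single sequence of codes asymptotically attains the energy
bound of degree two of \cite{BDHSS} for all absolutely monotone potentials.

The construction rests on functions whose nonzero Fourier coefficients all have the same
modulus. We show that the values of such a function can have nearly any centered
distribution, and that quadratic Gauss sums turn it into the inner product function of a large
code. Several ingredients are classical: stopped walks as in Skorokhod's embedding
\cite{Sko}, Dillon's functions on partial spreads \cite{Dil}, quadratic phase bases
\cite{All,WF}, and the universality of Paley graphs \cite{BT}. The gluing used for codes of
linear size generalizes the Steiner construction of equiangular tight frames \cite{GS,FMT}.

Section 2 deals with flat functions, and Section 3 builds codes from them. In Section 4
we prove the main theorem and derive the results on cardinalities and energies. Section 5
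contains examples and lists the cases that remain open.

\section{Flat functions with a prescribed distribution of values}

By a \emph{law} we mean a compactly supported probability measure $\nu$ on $\R$. Its
mean and variance are $\mu(\nu)$ and $\Var(\nu)$, and $I(\nu)$ is the convex hull of its
support. It is \emph{centered} if $\mu(\nu)=0$ and $\Var(\nu)>0$. For a function
$\varphi$ on a finite set, $\law(\varphi)$ is the distribution of its value at a uniformly
random point, and $\|\varphi\|^2:=\E\varphi^2$.

\begin{definition}
For two laws, $\dist(\nu',\nu)$ is the least $\eps\ge0$ such that the support of $\nu'$ is
contained in $I(\nu)+[-\eps,\eps]$ and $|\int f\,d\nu'-\int f\,d\nu|\le\eps$ for all
$1$-Lipschitz functions $f$.
\end{definition}

This quantity satisfies the triangle inequality and is convex in $\nu'$. Suppose that $\nu$ is
centered and $\dist(\nu',\nu)=O(\eps)$. This remains true if we dilate $\nu'$ by a factor
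$1+O(\eps)$, mix it with a mass $O(\eps)$ at the origin, or discard a mass $O(\eps)$ and
renormalize. Deleting a proportion $O(\eps)$ of the points of a code is an operation of the last
kind. Throughout, $\eps$ is small, and \emph{constants implied in $O(\eps)$ depend only on the
target law $\nu$.}

Let $p\in\{2,3\}$ and let $G$ be a finite vector space over $\F_p$. We write its character
group $\widehat G$ additively and denote the characters by $\chi_j$, $j\in\widehat G$.

\begin{definition}
A function $\varphi:G\to\R$ is \emph{flat}, with \emph{height} $c>0$ and \emph{spectrum}
$J$, if
\[ \varphi=c\sum_{j\in J}\sigma_j\chi_j,\qquad
\emptyset\ne J=-J\subset\widehat G\setminus\{0\},\qquad \sigma_j=\sigma_{-j}\in\{\pm1\}. \]
\end{definition}

By Parseval's identity, $\|\varphi\|^2=c^2|J|$. We obtain flat functions in two steps. The
first makes the ratios of the nonzero Fourier coefficients powers of $p$, up to sign.

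\begin{lemma}\label{walk}
Let $\nu$ be a centered law, $p\in\{2,3\}$, and $\gamma,\eps>0$. For some $R$ there is a
function $\Phi:\F_2^R\to\R$ of mean zero, with all nonzero Fourier coefficients in
$\pm\gamma p^{\Z}$, such that $\dist(\law(\Phi),\nu)\le\eps$.

If $p=2$, $\gamma=1$, and $\nu$ is supported on two integers $-B<0<A$, then we may require
in addition that $\Phi\ge-B$, with equality on a proportion at least $\nu(\{-B\})-\eps$ of the points.
\end{lemma}

{\it Proof.} Take a complete binary tree of depth $T$. Give each internal vertex $\omega$ its
own variable $x_\omega\in\{\pm1\}$ and a number $\Delta_\omega\ge0$. The variables
determine a path from the root, which turns left or right at $\omega$ according to
$x_\omega$. Put
\[ \Phi:=\sum_{\omega\text{ on the path}}\Delta_\omega x_\omega
=\sum_\omega\Delta_\omega x_\omega\prod_{\omega'\text{ above }\omega}
\frac{1\pm x_{\omega'}}2 . \]
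Every monomial arising from the term $\omega$ has $x_\omega$ as its deepest variable, so
different terms give different monomials. Thus $\Phi$ has mean zero, and its nonzero Fourier coefficients
have the form $\pm2^{-k}\Delta_\omega$, where $k$ is the depth of $\omega$. Fix $\delta>0$, and let $\delta_k$
be the element of $2^k\gamma p^{\Z}$ in $(\delta/p,\delta]$. We shall take
$\Delta_\omega\in\{0,\delta_k\}$, so that the coefficients have the required form.

Cut $I(\nu)$ into short intervals and move the mass of each to its barycenter. The resulting
finitely supported law of mean zero is a convex combination of laws of mean zero with at most
two atoms, as one sees by repeatedly subtracting the largest possible multiple of such a law.
After approximating the weights by dyadic rationals, we may assume that $\nu$ is the average
of $2^r$ laws of mean zero, each with at most two atoms.

Put $\Delta_\omega=0$ on the first $r$ levels, and let the first $r$ turns select one of these
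laws. If it is the point mass at $0$, all further $\Delta_\omega$ are zero. If its atoms are
$-B<0<A$, put $\Delta_\omega=\delta_k$ while the sum accumulated so far lies in $(-B,A)$, and
$\Delta_\omega=0$ afterwards. Conditionally on this selection, $\Phi$ has mean zero and lies
in $[-B-\delta,A+\delta]$. Orthogonality of the increments gives, again conditionally,
\[ (T-r)(\delta/p)^2\;\mathbb{P}(-B<\Phi<A)\le\E\Phi^2\le(A+B+\delta)^2 . \]
Hence, with probability tending to $1$ as $T\to\infty$, the value of $\Phi$ is within $\delta$ of
$-B$ or of $A$. Since the mean is zero, the conditional law tends to the selected one as
$T\to\infty$ and then $\delta\to0$.

For the last assertion take $r=0$ and $\delta=1$. Then every $\delta_k$ is $1$, and the
walk stops exactly at $-B$ or $A$. \hfill$\Box$

\medskip

The second step spreads each coefficient over as many characters as are needed to make
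all of them equal in modulus.

\begin{lemma}\label{flatten}
Let $\Phi:\F_2^R\to\R$ be a nonzero function of mean zero whose nonzero Fourier
coefficients lie in $\pm\gamma p^{\Z}$, and let $\eps>0$. There is a flat function $\varphi$ on an
$\F_p$-space, with height in $\gamma p^{\Z}$ and values in $[\min\Phi,\max\Phi]$, whose law is
within $\eps$ of $\law(\Phi)$ in total variation.
\end{lemma}

{\it Proof.} Write $\Phi=\sum_{Y\in\mathcal{Y}}c_Y\chi_Y$ with all $c_Y\ne0$; then
$0\notin\mathcal{Y}$. For $X\in\mathcal{Y}\cup\{0\}$ let $K_X\subset\F_2^R$ be the kernel of
$\chi_X$, and let $V_X=\F_{q_X}^2$, where $q_X$ is a large power of $p$. By the hypothesis
on the coefficients, we can choose these powers so that
\begin{equation}\label{equalize}
q_Y|c_Y|\quad\text{is the same for all }Y\in\mathcal{Y}.
\end{equation}
Label all but fewer than $|K_X|$ of the $q_X+1$ lines through the origin of $V_X$ by elements of
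$K_X$, using each element equally often. If $z\in V_X$ is a nonzero point of a labelled
line, let $Q_X(z)$ be the label of that line. Otherwise let $Q_X(z)$ be a uniformly random element of
$K_X$, these choices being independent. On $G:=\prod_XV_X$ define
\[ \varphi\big((z_X)_X\big):=\E\,\Phi\Big(\sum_XQ_X(z_X)\Big), \]
the expectation being over the random choices. Clearly $\min\Phi\le\varphi\le\max\Phi$. If the
$q_X$ are large, then for a proportion at least $1-\eps$ of the points of $G$ no random choice is
involved. Over these points $\sum_XQ_X(z_X)$ is uniformly distributed in $\F_2^R$, because
$K_0=\F_2^R$. This proves the assertion on the law.

To see that $\varphi$ is flat, write
\begin{equation}\label{expand}
\varphi=\sum_{Y\in\mathcal{Y}}c_Y\prod_Xu_{X,Y}(z_X),\qquad
u_{X,Y}(z):=\E\,\chi_Y(Q_X(z)).
\end{equation}
We have $u_{Y,Y}=1$. If $X\ne Y$, then $\chi_Y$ is nontrivial on $K_X$. Hence
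$u_{X,Y}=\sum_Le_L\mathbf{1}_L$, where $L$ runs over the labelled lines, $e_L=\pm1$ and $\sum_Le_L=0$.
Now $\mathbf{1}_L=q_X^{-1}\sum_{j\in L^\perp}\chi_j$, and the annihilators $L^\perp$ of distinct
lines meet only in $0$. Therefore $u_{X,Y}$ is flat with height $1/q_X$.

The term $Y$ of \eqref{expand} thus involves only characters $(j_X)_X$ with $j_Y=0$ and
$j_X\ne0$ for $X\ne Y$. Different terms have disjoint spectra, and the term $Y$ is flat with
height $|c_Y|q_Y/\prod_Xq_X$. By \eqref{equalize} this height does not depend on $Y$.
\hfill$\Box$

\medskip

We need two consequences. The first will give access to all dimensions.

\begin{corollary}\label{family}
Let $\nu$ be a centered law with variance $v$, and let $\eps>0$. There is a finite family
$\mathcal{F}$ of flat functions on $\F_3$-spaces such that
\begin{itemize}
\item[(i)] $\dist(\law(\varphi),\nu)\le\eps$ and $\big|\|\varphi\|^2/v-1\big|\le\eps$ for all $\varphi\in\mathcal{F}$;
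\item[(ii)] every interval $[x,(1+\eps)x]$, $x>0$, contains a number $9^e|J|$, where $e\in\Z$
and $J$ is the spectrum of a member of $\mathcal{F}$.
\end{itemize}
\end{corollary}

{\it Proof.} Apply the two lemmas with $p=3$, with a sufficiently small tolerance, and with
$\gamma$ running over a sufficiently fine finite subset of $[1,3]$. We get
$|J|=\|\varphi\|^2/c^2\in\|\varphi\|^2\gamma^{-2}9^{\Z}$, with $\|\varphi\|^2$ as close to $v$ as we wish.
\hfill$\Box$

\begin{corollary}\label{gadget}
Let $v,\eps>0$ and $\theta=1/(1+v)$. For some $k\ge4$, $d\ge1$ and $\rho>0$ there is a real positive
semidefinite $k\times k$ matrix $P$ with unit diagonal and rank at most $(\theta+\eps)k$, having
in each row exactly $d$ nonzero off-diagonal entries, all equal to $\pm\rho$, where
$|d\rho^2/v-1|\le\eps$.
\end{corollary}

{\it Proof.} Choose positive integers $A,B$ with $A/B$ close to $v$. The centered law on
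$\{-B,A\}$ has variance $AB$ and gives $-B$ the mass $A/(A+B)$, which is close to $1-\theta$.
The two lemmas with $p=2$ and $\gamma=1$ give a flat $\varphi\ge-B$ on a space $G$ with $|G|\ge4$, such that
$\|\varphi\|^2$ is close to $AB$ and $\varphi=-B$ on a proportion at least $1-\theta-\eps$ of $G$.
Let $P$ be the matrix of multiplication by $1+\varphi/B$ in the basis of characters. Its
eigenvalues are the values of $1+\varphi/B$. Moreover $d=|J|$ and $\rho=c/B$, so
$d\rho^2=\|\varphi\|^2/B^2$ is close to $A/B$. \hfill$\Box$

\section{Construction of the codes}

Let $F=\F_q$ with $q$ a power of $9$. Let $\psi$ be a nontrivial additive character and $\eta$
the quadratic character of $F$. Then $\eta=1$ on the nonzero elements of the subfield
$\F_{\sqrt q}$, and in particular $\eta(-1)=1$. Since $4=1$ in $F$, the evaluation of quadratic Gauss sums
\cite[Chapter 5]{LN} reads
\begin{equation}\label{gauss}
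\sum_{z\in F}\psi(\alpha z^2+\zeta z)=\epsilon_F\sqrt q\;\eta(\alpha)\,\psi(-\zeta^2/\alpha),\qquad \alpha\ne0,
\end{equation}
with a sign $\epsilon_F=\pm1$ independent of $\alpha$ and $\zeta$. Weil's bound
\cite[Theorem 5.41]{LN} states that $|\sum_\tau\eta(f(\tau))|\le(m-1)\sqrt q$ if $f$ is a
product of $m\ge1$ distinct monic linear factors. Expanding $\sum_\tau\prod_i(1+e_i\eta(\tau-r_i))$
gives the following standard consequence.

\begin{itemize}
\item[(W)] If $q$ is large in terms of $m$, then for any distinct $r_1,\dots,r_m\in F$ and any signs
$e_1,\dots,e_m$ there is $\tau\in F$ with $\eta(\tau-r_i)=e_i$ for all $i$.
\end{itemize}

The next lemma turns a flat function into a system of inner products. Flatness is what
makes the values of $\varphi$ appear with the optimal normalization $1/(\|\varphi\|\sqrt D)$ in dimension $D$.

\begin{lemma}\label{link}
Let $\varphi$ be a flat function with spectrum $J$ on an $\F_3$-space $G$. Let $q$ be a
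sufficiently large power of $9$, and put $D=|J|q$. There are an additive surjection
$\pi:F\to G$ and unit vectors $y(\alpha,\zeta,g)\in\R^D$, for $\alpha,\zeta\in F$ and $g\in G$, such that
\begin{align}
\langle y(\alpha,\zeta,g),y(\alpha',\zeta',g')\rangle
&=\frac{\eta(\alpha-\alpha')}{\|\varphi\|\sqrt D}\,
\varphi\Big(g-g'-\pi\Big(\frac{(\zeta-\zeta')^2}{\alpha-\alpha'}\Big)\Big)
\quad\text{if }\alpha\ne\alpha',\label{cross}\\
\langle y(\alpha,\zeta,g),y(\alpha,\zeta',g')\rangle
&=\frac1D\sum_{j\in J}\sum_{z\in F}\chi_j(g-g')\,\psi\big(z(\zeta-\zeta')\big).\label{same}
\end{align}
\end{lemma}

{\it Proof.} We first find an injective additive map $\beta:\widehat G\to F$ with
\begin{equation}\label{signs}
\eta(\beta(j))=\epsilon_F\,\sigma_j\qquad(j\in J).
\end{equation}
Identify $\widehat G$ with $\F_3^r$, and let $j_1,\dots,j_m$ represent its nonzero elements up to
sign. Any two of these are linearly independent. Hence the product of all the expressions
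\[ j_i\cdot w\qquad\text{and}\qquad (j_i\cdot u)(j_l\cdot w)-(j_l\cdot u)(j_i\cdot w)\quad(i<l) \]
is a nonzero polynomial in $(u,w)\in F^r\times F^r$, of degree independent of $q$. For large $q$ we can
fix a point $(u,w)$ where it does not vanish. Put $\beta(j)=j\cdot(u+\tau w)$. Then
$\beta(j_i)=(j_i\cdot w)(\tau-r_i)$ with distinct $r_i$. By (W), a suitable $\tau$ gives the numbers
$\eta(\beta(j_i))$ any prescribed values $\pm1$. This yields injectivity and also \eqref{signs},
because $\eta(-1)=1$ and $\sigma_{-j}=\sigma_j$.

Define $\pi$ by $\chi_j(\pi(x))=\psi(\beta(j)x)$ for all $j\in\widehat G$. It is surjective since $\beta$ is injective. Set
\[ y(\alpha,\zeta,g):=\frac1{\sqrt D}\Big(\chi_j(g)\,\psi\big(\beta(j)(\alpha z^2+\zeta z)\big)\Big)_{(j,z)\in J\times F}. \]
The coordinates $(j,z)$ and $(-j,z)$ are complex conjugates. The vectors of $\mathbb{C}^D$ with
this property form a real Euclidean space of dimension $D$ under the Hermitian product, and
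we identify it with $\R^D$. For $\alpha\ne\alpha'$, summing over $z$ by \eqref{gauss} and using
\eqref{signs}, we find that the inner product is
\[ \frac{\sqrt q}{D}\,\eta(\alpha-\alpha')\sum_{j\in J}\sigma_j\,
\chi_j\Big(g-g'-\pi\Big(\frac{(\zeta-\zeta')^2}{\alpha-\alpha'}\Big)\Big). \]
As $\varphi$ has height $\|\varphi\|/\sqrt{|J|}$, this is \eqref{cross}. For $\alpha=\alpha'$, the
substitution $z\mapsto z/\beta(j)$ gives \eqref{same}. \hfill$\Box$

\medskip

Codes of superlinear size follow at once.

\begin{proposition}\label{super}
Let $\nu$ be a centered law with variance $v\ge1$, and let $\eps>0$. There is $\kappa>0$ such that
for all large $n$ and all integers $M$ with $n/\eps\le M\le\kappa n^{3/2}$, some code
$C\subset\mathbb{S}^{n-1}$ of cardinality $M$ satisfies $\dist(\nu_C,\nu)=O(\eps)$. If $\nu$ is
symmetric, then the same holds for $n/\eps\le M\le\kappa n^2$.
\end{proposition}

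{\it Proof.} By Corollary \ref{family} we can choose $\varphi\in\mathcal{F}$ and a power $q$ of $9$ with
\[ \frac{n}{(1+\eps)v}\le D=|J|q\le\frac nv\le n . \]
Since $\mathcal{F}$ is finite, $q\ge\kappa_0n$ for some $\kappa_0\in(0,1)$ independent of $n$. In
particular Lemma \ref{link} applies when $n$ is large. Put $\kappa=\kappa_0^2$. If
$M\le\kappa n^{3/2}\le q^{3/2}$, we can pick a set $U\subset\F_{\sqrt q}$ with $\lceil M/q\rceil$ elements. Consider the vectors
\[ y(\alpha,\zeta,0),\qquad\alpha\in U,\ \zeta\in F. \]
Those with the same $\alpha$ are orthogonal by \eqref{same}. Such pairs make up a proportion at
most $1/|U|\le q/M\le\eps$ of all pairs.

For $\alpha\ne\alpha'$ we have $\eta(\alpha-\alpha')=1$. By \eqref{cross}, $\sqrt n$ times the inner product equals
\[ \frac{\sqrt{n/D}}{\|\varphi\|}\,\varphi(g),\qquad
g=-\pi\Big(\frac{(\zeta-\zeta')^2}{\alpha-\alpha'}\Big), \]
and the factor in front is $1+O(\eps)$. If $\zeta,\zeta'$ are uniformly random, then
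$|\E\chi_j(g)|=q^{-1/2}$ for all $j\ne0$, by \eqref{gauss} and the surjectivity of $\pi$. So the distribution of $g$ tends to the
uniform one, uniformly in $\alpha,\alpha'$. All inner products are $O(n^{-1/2})$, so the vectors are
distinct. It remains to delete fewer than $q\le\eps M$ of them.

If $\nu$ is symmetric, we take $U$ in $F$ instead of its subfield, which allows $M\le q^2$. Some pairs
$\alpha,\alpha'$ now produce $-\varphi$ in place of $\varphi$, but
$\dist(\law(-\varphi),\nu)=\dist(\law(\varphi),\nu)$. \hfill$\Box$

\medskip

For codes of linear size we glue together many copies of one configuration of bounded size.
We use the following consequence of the theorem of Pippenger and Spencer \cite{PS}. For $r\ge2$ and
$\eps>0$ there is $\delta>0$ such that an $r$-uniform hypergraph with sufficiently many vertices,
all degrees equal to $\Delta>0$, and all codegrees at most $\delta\Delta$, has a matching covering a
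proportion at least $1-\eps$ of the vertices.

\begin{lemma}\label{pack}
Let $\eps>0$.
\begin{itemize}
\item[(a)] Let $H$ be a graph with at least two edges. For large $W$, the complete graph $K_W$ contains
edge-disjoint copies of $H$ covering a proportion at least $1-\eps$ of its edges.
\item[(b)] Let $S=-S$ be a set of at least four nontrivial characters of an $\F_3$-space $V$. For large $m$
there are $N=\lceil(1-\eps)3^m/|S|\rceil$ linear surjections $L_1,\dots,L_N:\F_3^m\to V$ such that the sets
$S\circ L_i:=\{\chi\circ L_i:\chi\in S\}$ are pairwise disjoint.
\end{itemize}
\end{lemma}

{\it Proof.} Suppose that a group of automorphisms of an $r$-uniform hypergraph is transitive on the
vertices, and that the orbits of the stabilizer of a vertex on the other vertices have size at least $Z$.
Then all degrees have the same value $\Delta$, and the codegrees are at most $(r-1)\Delta/Z$.

For (a), the vertices are the edges of $K_W$, the hyperedges are the edge sets of copies of $H$, and the
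symmetric group gives $Z\ge W-2$. For (b), the vertices are the pairs $\{\chi,\overline\chi\}$ of
nontrivial characters of $\F_3^m$, the hyperedges come from the sets $S\circ L$, and
$GL_m(\F_3)$ acts doubly transitively. In both cases $r$ is fixed and $Z\to\infty$. \hfill$\Box$

\begin{proposition}\label{linear}
Let $\nu$ be a centered law with variance $v$, let $\theta=1/(1+v)$, and let $\eps>0$. For all large $M$
there are $M$ distinct unit vectors in a Euclidean space of dimension at most $(\theta+O(\eps))M$ such that the
distribution $\nu'$ of the numbers $\sqrt M\langle x,y\rangle$, $x\ne y$, satisfies $\dist(\nu',\nu)=O(\eps)$.
\end{proposition}

{\it Proof.} Take $P,k,d,\rho$ from Corollary \ref{gadget}. Write $P_{il}=\langle u_i,u_l\rangle$ with unit vectors
$u_1,\dots,u_k\in\R^r$, where $r\le(\theta+\eps)k$. Let $H$ be the $d$-regular graph on $\{1,\dots,k\}$ formed by
the nonzero off-diagonal entries. Take $\mathcal{F}$ from Corollary \ref{family}. Fix a power $q$ of $9$ so
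large that Lemma \ref{link} applies to every member of $\mathcal{F}$ and, by repeated use of (W), there are distinct
$\alpha_1,\dots,\alpha_k\in F$ with
\begin{equation}\label{paley}
\eta(\alpha_i-\alpha_l)\,P_{il}=\rho\qquad\text{for every edge }il\text{ of }H.
\end{equation}
By Corollary \ref{family}(ii), we can choose $\varphi\in\mathcal{F}$ and $m$ so that, with $D=|J|q$,
\begin{equation}\label{size}
M\le(1-\eps)\,d\,9^m/D\le(1+\eps)M .
\end{equation}
Note that $m\to\infty$ as $M\to\infty$.

Let $V=F\times G$, and let $S$ consist of the $D$ nontrivial characters $(\zeta,g)\mapsto\psi(z\zeta)\chi_j(g)$, with
$z\in F$ and $j\in J$. Take $L_1,\dots,L_N$ from Lemma \ref{pack}(b), so that $(1-\eps)3^m\le ND\le3^m$. Put
\[ W=dN+1,\qquad M'=3^mW . \]
For large $M$, \eqref{size} gives $M\le M'\le(1+2\eps)M$. Let $\mathcal{H}$ be a family of copies of $H$ in $K_W$ as in
Lemma \ref{pack}(a), each with a fixed isomorphism to $H$. A vertex $w$ of $K_W$ lies in at most $(W-1)/d=N$ of them.
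We can therefore assign distinct maps $L_{w,\Gamma}\in\{L_1,\dots,L_N\}$ to the copies $\Gamma$ containing $w$.
Let $i(w,\Gamma)$ be the vertex of $H$ corresponding to $w$ in $\Gamma$. Let $U_w$ be the set of characters
of $\F_3^m$ that lie in none of the sets $S\circ L_{w,\Gamma}$.

Our ambient space is the orthogonal sum of one copy of $\R^r\otimes\R^D$ for each $\Gamma\in\mathcal{H}$
and one copy of $\R^{|U_w|}$ for each $w$. As $U_w$ is closed under conjugation, we may regard
$(\chi(x))_{\chi\in U_w}$ as a vector of the latter space. For a vertex $w$ and $x\in\F_3^m$ define
\[ X(w,x):=3^{-m/2}\bigg[\ \bigoplus_{\Gamma\ni w}\sqrt D\;u_{i(w,\Gamma)}\otimes
y\big(\alpha_{i(w,\Gamma)},L_{w,\Gamma}x\big)\ \oplus\ (\chi(x))_{\chi\in U_w}\bigg], \]
all other components being zero. There are $M'$ such vectors.

By \eqref{same}, $\langle X(w,x),X(w,x')\rangle=3^{-m}\sum_\chi\chi(x-x')$, where every character of $\F_3^m$ occurs
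exactly once. Thus the vectors with a given $w$ are orthonormal.

Let $w\ne w'$. A copy $\Gamma$ containing both $w$ and $w'$ contributes nothing to the inner product unless $ww'$ is
an edge of $\Gamma$, because otherwise the corresponding entry of $P$ is zero. So the inner product vanishes
if $ww'$ is not covered by $\mathcal{H}$. If it is covered, then it is an edge of exactly one $\Gamma$, and
\eqref{cross} and \eqref{paley} give
\[ \sqrt M\,\langle X(w,x),X(w',x')\rangle=\frac{\rho\sqrt{MD}}{3^m\|\varphi\|}\;\varphi(g) \]
for an element $g=g(x,x')$ of $G$. This element is uniformly distributed when $x,x'$ are, since $L_{w,\Gamma}$ is
surjective. By \eqref{size}, the square of the factor in front is
$(1+O(\eps))\,d\rho^2/\|\varphi\|^2=1+O(\eps)$. The pairs with $w=w'$ or with $ww'$ uncovered make up a
proportion $O(\eps)$ of all pairs. Hence the vectors are distinct for large $M$, and the distribution is as required, also after
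deleting $M'-M$ of them.

Finally, counting edges gives $(1-\eps)WN\le k|\mathcal{H}|\le WN$. Therefore
\[ |\mathcal{H}|\,rD\le(\theta+\eps)WND\le(\theta+\eps)M',\qquad
\sum_w|U_w|=M'-k|\mathcal{H}|D\le2\eps M', \]
and the dimension is at most $(\theta+3\eps)M'$. \hfill$\Box$

\section{Distributions, cardinalities and energies}

We begin with the necessary conditions. The second is the trace inequality underlying Welch's bound
\cite{Wel} (see also \cite{Alo}), applied to a shifted Gram matrix.

\begin{lemma}\label{necessary}
Let $C\subset\mathbb{S}^{n-1}$ have $M\ge2$ points, and put $\mu=\mu(\nu_C)$. Then
\[ \mu\ge-\frac{\sqrt n}{M-1},\qquad
\Var(\nu_C)\ge\frac{n}{M-1}\Big(\frac M{n+1}-1\Big)\Big(1-\frac\mu{\sqrt n}\Big)^2 . \]
\end{lemma}

{\it Proof.} The first inequality says that $|\sum_{x\in C}x|^2\ge0$. The symmetric matrix
$B=(\langle x,y\rangle-\mu/\sqrt n)_{x,y\in C}$ has rank at most $n+1$, so
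$\operatorname{tr}B^2\ge(\operatorname{tr}B)^2/(n+1)$. With $\beta=1-\mu/\sqrt n$ this reads
\[ M\beta^2+M(M-1)\Var(\nu_C)/n\ge M^2\beta^2/(n+1), \]
which is the second inequality. \hfill$\Box$

\medskip

To move the mean we use the \emph{lift} of a code $C\subset\mathbb{S}^{n-2}$ by $\tau\in[0,1)$, namely the code
$\{(\sqrt{1-\tau}\,x,\sqrt\tau):x\in C\}\subset\mathbb{S}^{n-1}$. It replaces each inner product $t$ by $t+\tau(1-t)$.
We can now prove the main theorem. By convention, $1/\infty=0$.

\begin{theorem}\label{main}
Let $\nu$ be a law, and let $M_n$ be positive integers with $M_n/n\to\lambda\in(1,\infty]$. Assume either that
$M_n=o(n^{3/2})$, or that $\nu$ is symmetric about its mean and $M_n=o(n^2)$. Then there are codes
$C_n\subset\mathbb{S}^{n-1}$ with $|C_n|=M_n$ and $\dist(\nu_{C_n},\nu)\to0$ if and only if
\begin{equation}\label{conditions}
\mu(\nu)\ge0\qquad\text{and}\qquad\Var(\nu)\ge1-\frac1\lambda .
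\end{equation}
\end{theorem}

{\it Proof.} Necessity follows from Lemma \ref{necessary}. Conversely, assume \eqref{conditions}, put $v=\Var(\nu)$,
and let $\nu_0$ be the centered translate of $\nu$. It suffices to find, for each $\eps>0$ and all large $n$, a code of $M_n$
points in $\mathbb{S}^{n-2}$ whose inner products, multiplied by $\sqrt n$, have a distribution $\nu'$ with
$\dist(\nu',\nu_0)=O(\eps)$. Indeed, we then lift it by $\mu(\nu)/\sqrt n$ and let $\eps$ tend to zero slowly.

If $\lambda=\infty$, then $v\ge1$, and Proposition \ref{super} in dimension $n-1$ provides such a code.

If $\lambda<\infty$, apply Proposition \ref{linear} to the dilate of $\nu_0$ by $(1+\eps)\sqrt\lambda$. Its variance is
$(1+\eps)^2\lambda v>\lambda-1$, so the corresponding $\theta$ is less than $1/\lambda$. If the tolerance in the proposition is
small enough in terms of $\eps$, $\nu$ and $\lambda$, then the dimension is at most $n-1$ for large $n$. Since
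$\sqrt{n/M_n}\to\lambda^{-1/2}$, the distribution is as required. \hfill$\Box$

\medskip

We turn to cardinalities. Put
\[ \sigma^2(a,b):=\begin{cases}ab,&a\ge b,\\ (a+b)^2/4,&a\le b.\end{cases} \]

\begin{theorem}\label{card}
Fix $b>0$ and $a>-b$, and let $n\to\infty$.
\begin{itemize}
\item[(i)] If $\sigma^2(a,b)<1$, then
\[ A_n(a,b)=(1+o(1))\,\frac{n}{1-\sigma^2(a,b)} . \]
\item[(ii)] If $b<1<ab$, then there is $\kappa>0$ such that for all large $n$
\[ \kappa n^{3/2}\le A_n(a,b)\le(1+o(1))\,\frac{b\,n^{3/2}}{1-b^2}. \]
\item[(iii)] If $b>1$ and $a+b>2$, then there is $\kappa>0$ such that $A_n(a,b)\ge\kappa n^2$ for all large $n$. If moreover
$\bar a:=\max(a,b)$ satisfies $(\bar a+b)^2>\bar a^2b^2+3$, then
\[ A_n(a,b)\le(1+o(1))\,\frac{(\bar ab-1)\,n^2}{(\bar a+b)^2-\bar a^2b^2-3}. \]
\end{itemize}
\end{theorem}

{\it Proof.} (i) A law on $[-a,b]$ with mean $\mu$ has variance at most $(\mu+a)(b-\mu)$, with equality for the law
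on the two endpoints. The maximum over $\mu\ge0$ is $\sigma^2(a,b)$, attained at $\mu=\max(0,(b-a)/2)$. By Lemma
\ref{necessary}, a code in the given class with $M$ points therefore satisfies $1-n/M\le\sigma^2(a,b)+o(1)$. This is the upper bound.

Now let $1<\lambda<1/(1-\sigma^2(a,b))$. Contracting the extremal law slightly towards its mean, we get a law that satisfies
\eqref{conditions} and is supported in the open interval $(-a,b)$. Theorem \ref{main} gives
$A_n(a,b)\ge\lfloor\lambda n\rfloor$ for large $n$.

\emph{Lower bounds in} (ii) \emph{and} (iii). In (ii), choose $0<a'<a$ and $0<b'<b$ with $a'b'\ge1$. Apply Proposition \ref{super}
to the centered law on $\{-a',b'\}$, with $\eps$ so small that all rescaled inner products lie in $[-a,b]$.
In (iii), put $\mu=\max(0,(b-a)/2)$; the hypotheses give $[\mu-1,\mu+1]\subset(-a,b)$. Apply the symmetric case of Proposition
\ref{super} in dimension $n-1$ to the uniform law on $\{\pm1\}$, with $\eps$ small, and lift by $\mu/\sqrt n$.

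\emph{Upper bounds in} (ii) \emph{and} (iii). These are the limiting forms of bounds in \cite{Lev,BDHSS}; we include the verification.
The polynomials $n^{k/2}P_k^{(n)}(\xi/\sqrt n)$ converge coefficientwise to the monic Hermite polynomials
\[ H_0=1,\quad H_1=\xi,\quad H_2=\xi^2-1,\quad H_3=\xi^3-3\xi,\quad H_4=\xi^4-6\xi^2+3 . \]
Suppose that $f=\sum_{k\le r}c_kH_k$ is monic of degree $r\le4$ and nonpositive on $[-a,b]$. If all $c_k$ are positive, or if $f$ is even and
all $c_k$ with $k$ even are positive, then \eqref{LP} applies to $f(\sqrt n\,t)$ for large $n$. It gives
$A_n(a,b)\le(1+o(1))n^{r/2}/c_0$. For (ii) take
\[ (\xi-b)\Big(\xi+\frac1b\Big)^2=H_3+\Big(\frac2b-b\Big)H_2+\Big(1+\frac1{b^2}\Big)H_1+\frac{1-b^2}b . \]
For (iii) we may enlarge the interval and assume $a=\bar a\ge b$. Put $p=ab>1$ and $\gamma=(a-b)/(p-1)\ge0$. Then
\begin{align*}
(\xi+a)(\xi-b)(\xi+\gamma)^2&=H_4+\gamma(p+1)H_3+(c_0+3+p\gamma^2)H_2\\
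&\qquad+\gamma\big(\gamma^2(p-1)+p+3\big)H_1+c_0,
\end{align*}
where $c_0=3-p+\gamma^2(p-1)=\big((a+b)^2-p^2-3\big)/(p-1)>0$. If $\gamma=0$, this polynomial is even. \hfill$\Box$

\medskip

For a function $h:[-a,\infty)\to[0,\infty)$ let $h_n(t):=h(\sqrt n\,t)$. The $h_n$-energy of a code $C$ with $M$ points is
$M(M-1)\int h\,d\nu_C$.

\begin{theorem}\label{energy}
Let $a>0$, $M_n/n\to\lambda\in(1,\infty]$ and $M_n=o(n^{3/2})$. Put $v=1-1/\lambda$ and $\ell_n=-a/\sqrt n$.
\begin{itemize}
\item[(a)] If $h$ is continuous and $h(\xi)/\xi^2\to\infty$ as $\xi\to\infty$, then
\[ \lim_{n\to\infty}\frac{\mathcal{E}(n,M_n,\ell_n;h_n)}{M_n^2}=\inf_\nu\int h\,d\nu, \]
where $\nu$ runs over the probability measures on $[-a,\infty)$ with finite second moment that satisfy \eqref{conditions}.
\item[(b)] Let $a^2\ge v$ and $b=v/a$. For every absolutely monotone $h$,
\begin{equation}\label{ulb}
\lim_{n\to\infty}\frac{\mathcal{E}(n,M_n,\ell_n;h_n)}{M_n^2}=\frac{b\,h(-a)+a\,h(b)}{a+b},
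\end{equation}
and one sequence of codes, independent of $h$, attains this limit.
\end{itemize}
\end{theorem}

{\it Proof.} Let $\nu$ be a law on $[-a,\infty)$ satisfying \eqref{conditions}. Theorem \ref{main} in dimension $n-1$ gives
codes of $M_n$ points with inner products at least $-(a+\eps_n)/\sqrt n$, where $0\le\eps_n\to0$. Lifting them by $\eps_n/\sqrt n$, we obtain
$C_n\in\mathcal{C}(\ell_n,1)$ with $\dist(\nu_{C_n},\nu)\to0$. Consequently
\begin{equation}\label{upper}
\int h\,d\nu_{C_n}\to\int h\,d\nu\qquad\text{for every continuous }h .
\end{equation}

(a) Let $\nu$ be admissible, not necessarily of compact support, with $\int h\,d\nu<\infty$. Mixing it with a small mass at a fixed
point $\xi_0>\mu(\nu)+\sqrt{\Var(\nu)}$ makes both inequalities \eqref{conditions} strict. They persist after conditioning on a long bounded
interval. These operations change $\int h\,d\nu$ arbitrarily little, so \eqref{upper} shows that the upper limit is at most the infimum.

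Conversely, take codes $C_n\in\mathcal{C}(\ell_n,1)$ of nearly minimal energy, along a subsequence that realizes the lower limit. The integrals
$\int h\,d\nu_{C_n}$ are bounded, so $\xi^2$ is uniformly integrable with respect to the $\nu_{C_n}$. A further subsequence converges weakly,
together with its first two moments, to a measure $\nu$. By Lemma \ref{necessary} it is admissible, and
$\int h\,d\nu\le\liminf\int h\,d\nu_{C_n}$.

(b) Let $\nu^*$ be the centered law on $\{-a,b\}$. It has variance $v$, and $\int h\,d\nu^*$ is the right-hand side of \eqref{ulb}.
By \eqref{upper}, only the lower bound remains. As in \cite{BDHSS}, use the Hermite interpolant, written with divided differences as
\[ g(\xi)=h(-a)+h[-a,b](\xi+a)+h[-a,b,b](\xi+a)(\xi-b)=g_0+g_1\xi+g_2\xi^2 . \]
The divided differences of $h$ are nonnegative and $a\ge b$. Hence $g_1,g_2\ge0$, and
\[ h(\xi)-g(\xi)=h[-a,b,b,\xi](\xi+a)(\xi-b)^2\ge0\qquad(\xi\ge-a). \]
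For every $C\in\mathcal{C}(\ell_n,1)$ with $M_n$ points, Lemma \ref{necessary} gives $\int\xi\,d\nu_C\ge-o(1)$ and
$\int\xi^2\,d\nu_C\ge v-o(1)$; the latter is trivial if $\mu(\nu_C)\ge1$. Thus
\[ \int h\,d\nu_C\ge g_0+g_2v-o(1)=\int g\,d\nu^*-o(1)=\int h\,d\nu^*-o(1), \]
as required. \hfill$\Box$

\section{Examples and open cases}

\subsection{Varying the lower endpoint}

Take $s=1/(2\sqrt n)$ and $\ell=-a/\sqrt n$. Theorem \ref{card} gives
\[ A_n(a,\tfrac12)\sim\frac{16\,n}{16-(2a+1)^2}\quad(-\tfrac12<a\le\tfrac12),\qquad
A_n(a,\tfrac12)\sim\frac{2n}{2-a}\quad(\tfrac12\le a<2), \]
and $A_n(a,\frac12)\asymp n^{3/2}$ for every $a>2$. In general, as soon as $ab>1$ and $b<1$, the restriction on the diameter
changes the maximal cardinality by at most a constant factor, since the upper bound in (ii) does not use it.
For codes with nonnegative inner products we get $A_n(0,b)\sim4n/(4-b^2)$ if $b<2$, while
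$A_n(0,b)\ge\kappa n^2$ if $b>2$.

\subsection{Gaussian energy and coherence}

The right-hand side of \eqref{ulb} is the limit of the energy bound of \cite{BDHSS} for $k=1$, whose nodes are
$\ell$ and the number $s$ determined by $M=n(1-\ell)(1-s)/(1+n\ell s)$. For $h(\xi)=e^{\beta\xi}$ with $\beta>0$,
$\lambda=\infty$ and $a\ge1$ it equals
\[ \frac{e^{-\beta a}+a^2e^{\beta/a}}{1+a^2}. \]

For the symmetric law on $\{\pm\sqrt{1-1/\lambda}\}$, Theorem \ref{main} gives $M$ unit vectors in $\R^n$ with
$\max_{x\ne y}|\langle x,y\rangle|$ asymptotic to Welch's lower bound \cite{Wel}, whenever $M/n\to\lambda>1$ and $M=o(n^2)$.

\subsection{The range of the main theorem}

Suppose that $\dist(\nu_{C_n},\nu)\to0$ and $M_n\ge\kappa n^{k/2}$. Delsarte's inequality
$\sum_{x,y\in C_n}P_k^{(n)}(\langle x,y\rangle)\ge0$ gives $\int H_k\,d\nu\ge-1/\kappa$ in the limit.
The centered law on $\{-1/b,b\}$ has variance $1$ and $\int H_3\,d\nu=b-1/b$, which tends to $-\infty$ as $b\to0$.
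Hence $M_n=o(n^{3/2})$ in Theorem \ref{main} cannot be relaxed to $M_n\le\kappa n^{3/2}$, however small $\kappa$ is.
The uniform law on $\{\pm1\}$ has $\int H_4\,d\nu=-2$, so the exponent $2$ in the symmetric case cannot be raised either.

\subsection{What is not settled}

We do not determine the constants in parts (ii) and (iii) of Theorem \ref{card}, nor the order of $A_n(a,b)$ on the curves
separating the three phases. When $b>1$ and $a+b>2$ but the last condition of (iii) fails, we have only the lower bound $\kappa n^2$.
Our codes never have more than $n^2$ points, so they do not decide whether the bounds of degree five and higher have the right order.
A first question in that direction is whether $\mathcal{A}(n;[-1,b/\sqrt n])/n^2$ is unbounded for every $b>1$.

\end{document}
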